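\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\cube}{cube}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sq}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\title{Retractions and the Modular Higher Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Moorhead's theorem on the higher commutator in congruence modular varieties from a distributive law for kernels of retractions.
\end{abstract}

\section{Introduction}

The purpose of this article is to give a short proof that the higher commutator of a congruence modular variety is symmetric, distributes over arbitrary joins, is compatible with surjective homomorphisms, and can be defined by a two term condition. The theorem is Moorhead's \cite{moorhead}. The proof given here applies the modular law directly, and needs neither Day terms nor any earlier commutator theory.

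The commutator of normal subgroups was generalized to Mal'cev varieties by Smith \cite{smith}, and then to modular varieties by Hagemann and Herrmann \cite{hh}. The binary theory can be built in two ways, see \cite{fm,gumm}. One may compute with Day terms, or one may compute in the congruence lattice of a subalgebra of $\A^2$, using a congruence traditionally called $\Delta$. The description by a two term condition was added by Kiss \cite{kiss}.

Commutators of higher arity originate with Bulatov \cite{bulatov}. Their laws in Mal'cev varieties were established by Aichinger and Mudrinski \cite{am}. Opr\v{s}al \cite{oprsal} reproved these laws after showing that the commutator can be read from pairs of matrices that differ in only one entry. To reach modular varieties, Moorhead \cite{moorhead} built operations on matrices out of Day terms, called shift rotations, and argued by inductions over a tree of their composites. His later articles \cite{ternary,kissterms} develop higher versions of $\Delta$, and they too rest on shift rotations.

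Our replacement for these constructions is easiest to see in a group. Let $r$ be an idempotent endomorphism with kernel $K$, and let $N,N'$ be normal subgroups that $r$ maps into themselves. Then $K\cap N$ consists of the elements $x\,r(x)^{-1}$ with $x\in N$, and it follows that
\[
K\cap NN'=(K\cap N)(K\cap N').
\]
This computation is unavailable in a modular variety, where one cannot divide. However, the \emph{dual} distributive law holds for the corresponding congruences of any algebra, simply because preimages preserve intersections. In a modular lattice each of the two laws implies the other. We apply this observation to the maps that fold a matrix onto one of its faces.

Several ingredients are borrowed. The language of supporting and pivot lines is from \cite{moorhead}. Matrices are treated as pairs of faces in \cite{oprsal}, where our generating set $Y(T)$ also appears for Mal'cev algebras, and our folds are among the reflections used in \cite{kissterms}. For two congruences, condition (c) of Proposition \ref{prop:key} is the classical description of the commutator by $\Delta$, see \cite[Chapter 4]{fm}. The implication (b)$\Rightarrow$(c) there amounts to an instance of the tolerance intersection property of modular varieties \cite{chl}, which we prove directly. Finally, Lemma \ref{lem:retract} has a relative in exact Mal'cev categories, where compatibly split cubes are higher extensions, and higher extensions are characterized by distributivity, see \cite{egv,sv}.

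We proceed as follows. Section \ref{sec:prelim} contains the definitions, the statement of the theorem and the lemma on retractions. The theorem is proved in Sections \ref{sec:sym} and \ref{sec:add}. Section \ref{sec:day} is a supplement that recovers the particular generating set found in \cite{moorhead}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background}

We identify $k$ with $\{0,\dots,k-1\}$ and regard $2^k$ as the set of vertices of a cube. The vertex $(1,\dots,1)$ is written $\one$, in any dimension. Let $\A$ be an algebra. A \textbf{matrix} is an element $h=(h_v)_{v\in 2^k}$ of $\A^{2^k}$, and its \textbf{pivot entry} is $p(h)=h_\one$. The constant matrix with value $a$ is written $\bar a$. The matrix with entry $a$ where $v(i)=0$ and entry $b$ where $v(i)=1$ is written $\cube_i(a,b)$.

For $T=(\theta_0,\dots,\theta_{k-1})\in\Con(\A)^k$, the algebra $M(T)$ of \textbf{$T$-matrices} is the subalgebra of $\A^{2^k}$ generated by
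\[
\{\cube_i(a,b): i\in k,\ a\equiv_{\theta_i}b\}.
\]
The constant matrices are among these generators. Hence the $T$-matrices are exactly the arrays of values $t(\mathbf z_0,\dots,\mathbf z_{k-1})$, where $t$ is a polynomial of $\A$ and each $\mathbf z_i$ runs through two tuples $\mathbf a_i\equiv_{\theta_i}\mathbf b_i$.

An \textbf{$(i)$-line} of a matrix is the pair of entries on an edge in direction $i$. It is the \textbf{$(i)$-pivot line} if the edge contains $\one$, and an \textbf{$(i)$-supporting line} otherwise. We often write a matrix as the pair $(x,y)$ of its \textbf{faces} $x,y\in A^{2^{k-1}}$, obtained by setting the last coordinate to $0$ and to $1$. Its $(k-1)$-lines are then the pairs $\langle x_v,y_v\rangle$.

\begin{defn}
Let $k\geq2$, $T\in\Con(\A)^k$ and $\delta\in\Con(\A)$.
\begin{enumerate}
\item The \textbf{term condition} $C(T;\delta)$ says: if $(x,y)\in M(T)$ and $x_v\equiv_\delta y_v$ for all $v\in 2^{k-1}\setminus\{\one\}$, then $p(x)\equiv_\delta p(y)$.
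\item The \textbf{two term condition} $C_{tt}(T;\delta)$ says: if $g,h\in M(T)$ and $g_v\equiv_\delta h_v$ for all $v\in2^k\setminus\{\one\}$, then $p(g)\equiv_\delta p(h)$.
\end{enumerate}
The \textbf{commutator} $[T]=[\theta_0,\dots,\theta_{k-1}]$ is the meet of all $\delta$ that satisfy $C(T;\delta)$.
\end{defn}

This is Bulatov's commutator, written in matrix form. Our goal is the following.

\begin{thm}[Moorhead]\label{thm:main}
Let $\A$ belong to a congruence modular variety, let $k\geq 2$, and let $T=(\theta_0,\dots,\theta_{k-1})\in\Con(\A)^k$.
\begin{enumerate}
\item[(1)] For each $\delta\in\Con(\A)$, the conditions $C(T;\delta)$, $C_{tt}(T;\delta)$ and $[T]\leq\delta$ are equivalent.
\item[(2)] $[T]=[\theta_{\sigma(0)},\dots,\theta_{\sigma(k-1)}]$ for each permutation $\sigma$ of $k$.
\item[(3)] The commutator distributes over arbitrary joins in each argument.
\item[(4)] If $f:\A\to\A'$ is a surjective homomorphism with kernel $\pi$, then
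\[
[T]\vee\pi=f^{-1}\big([f(\theta_0\vee\pi),\dots,f(\theta_{k-1}\vee\pi)]\big).
\]
\end{enumerate}
\end{thm}

\subsection{Retractions and Modularity}

There are six distributive laws for three elements of a lattice: any one of the three may be joined with the meet of the other two, or met with their join. The next fact is classical \cite{birkhoff}.

\begin{lem}\label{lem:six}
If three elements of a modular lattice satisfy one of the six distributive laws, then they satisfy all six.
\end{lem}

\begin{proof}
Suppose $(a\vee b)\wedge(a\vee c)=a\vee(b\wedge c)$. Meeting both sides with $b$ and using modularity gives
\[
b\wedge(a\vee c)=b\wedge\big(a\vee(b\wedge c)\big)=(b\wedge a)\vee(b\wedge c).
\]
So the join law for one element implies the meet law for each of the other two. Alternating this implication with its dual leads from any law to all six.
\end{proof}

A \textbf{retraction} of an algebra is an endomorphism $r$ with $r\circ r=r$. Given some retractions, we call a congruence $\alpha$ \textbf{invariant} if $\alpha\leq r^{-1}(\alpha)$ for each of them.

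\begin{lem}\label{lem:retract}
Let $r_0,\dots,r_{n-1}$ be commuting retractions of an algebra whose congruence lattice is modular, and let $\kappa=\bigwedge_{i}\ker r_i$. For invariant congruences $\alpha$, $\beta$ and $\alpha_j$ $(j\in J)$ we have
\begin{enumerate}
\item[(1)] $\kappa\wedge\bigvee_j\alpha_j=\bigvee_j(\kappa\wedge\alpha_j)$,
\item[(2)] $\alpha\vee(\kappa\wedge\beta)=(\alpha\vee\beta)\wedge\bigwedge_i r_i^{-1}(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
Meets and joins of invariant congruences are invariant. Each $\ker r_i$ is invariant because the retractions commute. We may therefore meet with the kernels one at a time, so it is enough to treat a single retraction $r$ with kernel $\kappa$.

Every invariant $\alpha$ satisfies
\[
\kappa\vee\alpha=r^{-1}(\alpha).
\]
Indeed, the right side contains $\kappa$ and $\alpha$, and if it contains $\langle x,y\rangle$ then $x\equiv_\kappa r(x)\equiv_\alpha r(y)\equiv_\kappa y$. Preimages preserve intersections, so
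\[
\kappa\vee(\alpha\wedge\beta)=(\kappa\vee\alpha)\wedge(\kappa\vee\beta).
\]
By Lemma \ref{lem:six}, all six laws hold for $\kappa,\alpha,\beta$. The join law for $\alpha$ is (2). The meet law for $\kappa$ gives (1) for finite joins. This suffices, since a pair in a join of congruences lies in the join of finitely many of them.
\end{proof}

\subsection{Faces and Folds}

From now on $\A$ and $T$ are as in Theorem \ref{thm:main}. Write $T=(S,\gamma)$, where $S=(\theta_0,\dots,\theta_{k-2})$ and $\gamma=\theta_{k-1}$, and set
\[
\B=M(S),\qquad \Delta_\gamma=\Cg^{\B}\{\langle\bar a,\bar b\rangle: a\equiv_\gamma b\}.
\]
As pairs of faces, the generators of $M(T)$ are the $(x,x)$ with $x$ a generator of $\B$, together with the $(\bar a,\bar b)$ with $a\equiv_\gamma b$. Consequently
\begin{equation}\label{eq:sandwich}
\{(x,x):x\in B\}\subseteq M(T)\subseteq\Delta_\gamma .
\end{equation}

For $i\in k-1$, the \textbf{fold} $r_i$ replaces the entry of a matrix at $v$ by its entry at the vertex obtained from $v$ by setting coordinate $i$ to $0$. For example, if $k=3$ then the members of $\B$ are squares, and
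\[
r_0\sq abcd=\sq abab,\qquad r_1\sq abcd=\sq aacc .
\]
Between them, the two folds retain every entry except the pivot entry $d$.

In general $r_i$ is a homomorphism that sends $\cube_i(a,b)$ to $\bar a$ and fixes $\cube_j(a,b)$ for $j\neq i$. So $r_0,\dots,r_{k-2}$ are commuting retractions of $\B$. They are also commuting retractions of $M(T)$, where they act on both faces at once.

For $\delta\in\Con(\A)$, let $\bar\delta\in\Con(\B)$ be entrywise congruence modulo $\delta$. A vertex differs from $\one$ exactly when one of its coordinates is $0$. Hence, for $x,y\in B$,
\begin{equation}\label{eq:offpivot}
\langle x,y\rangle\in\bigwedge_{i\in k-1}r_i^{-1}(\bar\delta)
\iff x_v\equiv_\delta y_v\text{ for all }v\neq\one .
\end{equation}
In particular, the congruence $\kappa=\bigwedge_i\ker r_i$ of $\B$ relates two faces exactly when they agree outside the pivot entry. Each $\bar\delta$ is invariant because folds only copy entries, and $\Delta_\gamma$ is invariant because folds fix its generating pairs.

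\section{Symmetry and the Two Term Condition}\label{sec:sym}

We now show that both centrality conditions are expressed by one inequality in $\Con(\B)$. The link is the set
\[
Y(T)=\{\langle p(x),p(y)\rangle:(x,y)\in M(T),\ x\equiv_\kappa y\},
\]
which consists of the $(k-1)$-pivot lines of those $T$-matrices whose $(k-1)$-supporting lines are constant pairs.

\begin{prop}\label{prop:key}
For $\delta\in\Con(\A)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $C(T;\delta)$,
\item[(b)] $Y(T)\subseteq\delta$,
\item[(c)] $\kappa\wedge\Delta_\gamma\leq p^{-1}(\delta)$ in $\Con(\B)$,
\item[(d)] $C_{tt}(T;\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Constant pairs belong to $\delta$.

(b)$\Rightarrow$(c). Let $\eta_0,\eta_1$ be the kernels of the two projections of $M(T)$ onto $\B$. Both are invariant. Let $\hat\kappa$ be the meet of the kernels of $r_0,\dots,r_{k-2}$ on $M(T)$, so that two matrices are $\hat\kappa$-related when their corresponding faces are $\kappa$-related.

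Whenever $a\equiv_\gamma b$ we have $(\bar a,\bar a)\equiv_{\eta_0}(\bar a,\bar b)\equiv_{\eta_1}(\bar b,\bar b)$. The preimage of $\eta_0\vee\eta_1$ under the embedding $x\mapsto(x,x)$ of $\B$ into $M(T)$ therefore contains $\Delta_\gamma$. So if $\langle x,y\rangle\in\kappa\wedge\Delta_\gamma$, then $(x,x)$ and $(y,y)$ are related by
\[
\hat\kappa\wedge(\eta_0\vee\eta_1)=(\hat\kappa\wedge\eta_0)\vee(\hat\kappa\wedge\eta_1),
\]
where the equality is Lemma \ref{lem:retract}(1). Thus there is a finite sequence of $T$-matrices from $(x,x)$ to $(y,y)$, all in one $\hat\kappa$-class, in which consecutive members share a face. Each member $(u,w)$ satisfies $u\equiv_\kappa x\equiv_\kappa w$, so its pivot line $\langle p(u),p(w)\rangle$ lies in $Y(T)\subseteq\delta$. Consecutive pivot lines share an entry, and hence $p(x)\equiv_\delta p(y)$.

(c)$\Rightarrow$(d). Suppose that the $T$-matrices $g=(x,y)$ and $h=(x',y')$ are congruent modulo $\delta$ at every vertex other than $\one$. By \eqref{eq:sandwich} we have $y\equiv_{\Delta_\gamma}x\equiv_{\bar\delta}x'\equiv_{\Delta_\gamma}y'$. Using \eqref{eq:offpivot}, then Lemma \ref{lem:retract}(2), then (c), we obtain
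\[
\langle y,y'\rangle\in(\bar\delta\vee\Delta_\gamma)\wedge\bigwedge_i r_i^{-1}(\bar\delta)
=\bar\delta\vee(\kappa\wedge\Delta_\gamma)\leq p^{-1}(\delta).
\]
So $p(g)=p(y)\equiv_\delta p(y')=p(h)$.

(d)$\Rightarrow$(a). Apply $C_{tt}(T;\delta)$ to the matrices $(x,x)$ and $(x,y)$.
\end{proof}

\begin{thm}\label{thm:sym}
We have $[T]=\Cg(Y(T))$, and parts (1) and (2) of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
By Proposition \ref{prop:key}, each of $C(T;\delta)$ and $C_{tt}(T;\delta)$ holds exactly when $\delta\geq\Cg(Y(T))$. This gives the formula and (1).

A permutation of the coordinates of the cube fixes $\one$. It also carries $M(T)$ onto the algebra of matrices for the permuted sequence, as one sees on generators. So $C_{tt}(T;\delta)$ does not depend on the order of $T$, and (2) follows from (1).
\end{proof}

\begin{rem}
Modularity has been used only for $M(T)$ and its homomorphic image $\B$. Theorem \ref{thm:sym} therefore holds in an arbitrary algebra, for any $T$ such that the single lattice $\Con(M(T))$ is modular.
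\end{rem}

\section{Additivity and Homomorphic Images}\label{sec:add}

In condition (c) of Proposition \ref{prop:key}, the algebra $\B$ and the congruence $\kappa$ do not depend on $\gamma$. This makes joins in the last argument easy to handle.

\begin{prop}\label{prop:add}
The commutator distributes over arbitrary joins in each argument.
\end{prop}

\begin{proof}
By symmetry we need only consider the last argument. Let $\gamma=\bigvee_j\gamma_j$. The preimage of $\bigvee_j\Delta_{\gamma_j}$ under the embedding $a\mapsto\bar a$ contains every $\gamma_j$, so it contains $\gamma$. It follows that $\Delta_\gamma=\bigvee_j\Delta_{\gamma_j}$, and Lemma \ref{lem:retract}(1) gives
\[
\kappa\wedge\Delta_\gamma=\bigvee_j(\kappa\wedge\Delta_{\gamma_j}).
\]
Now compare both sides with $p^{-1}(\delta)$. By Proposition \ref{prop:key} and Theorem \ref{thm:sym}, a congruence $\delta$ contains $[S,\gamma]$ if and only if it contains every $[S,\gamma_j]$.
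\end{proof}

\begin{prop}
Let $f:\A\to\A'$ be a surjective homomorphism with kernel $\pi$, and let $T'=(f(\theta_i\vee\pi))_{i\in k}$. Then $[T]\vee\pi=f^{-1}([T'])$.
\end{prop}

\begin{proof}
Let $U=(\theta_i\vee\pi)_{i\in k}$. By additivity and symmetry, $[U]$ is the join of $[T]$ and some commutators whose last argument is $\pi$. These lie below $\pi$, because all $(k-1)$-lines of their matrices are $\pi$-pairs. Thus $[U]\vee\pi=[T]\vee\pi$.

Applied entrywise, $f$ maps the generators of $M(U)$ onto those of $M(T')$, so it maps $M(U)$ onto $M(T')$. Hence $C(T';\varepsilon)$ is equivalent to $C(U;f^{-1}(\varepsilon))$ for every $\varepsilon\in\Con(\A')$. By Theorem \ref{thm:sym},
\[
[T']\leq\varepsilon\iff[U]\leq f^{-1}(\varepsilon)\iff[T]\vee\pi\leq f^{-1}(\varepsilon).
\]
The result follows, since $f^{-1}$ is an isomorphism from $\Con(\A')$ onto the interval above $\pi$ in $\Con(\A)$.
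\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Generators from Day Terms}\label{sec:day}

The argument in \cite{moorhead} passes through a generating set $X(T)$ defined from Day terms. We have not needed this set, but for completeness we deduce from Theorem \ref{thm:sym} that it generates $[T]$. The construction and the computation with squares below are Moorhead's.

By Day's theorem \cite{day}, a modular variety has terms $m_0,\dots,m_n$ in four variables such that $m_0$ and $m_n$ are the first and last projections, and
\begin{align*}
m_e(x,y,y,x)&\approx x&&\text{for all }e\leq n,\\
m_e(x,x,z,z)&\approx m_{e+1}(x,x,z,z)&&\text{for even }e<n,\\
m_e(x,y,y,z)&\approx m_{e+1}(x,y,y,z)&&\text{for odd }e<n.
\end{align*}
For $i\in k-1$, cut a matrix into squares whose columns are $(i)$-lines and whose rows are $(i+1)$-lines. The \textbf{shift rotation} $R^e_i$ acts on every such square by
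\begin{align*}
\sq abcd\ \mapsto\ &\sq{b}{b}{m_e(b,a,c,d)}{m_e(b,b,d,d)}\\
&=m_e\left(\sq bbbb,\sq cdab,\sq cdcd,\sq bbdd\right).
\end{align*}
The four arguments arise by fixing or reversing coordinates, which sends generators of $M(T)$ to generators. So $R^e_i$ maps $M(T)$ into itself. Let $X(T)$ be the set of $(k-1)$-pivot lines of all matrices $R^{e_{k-2}}_{k-2}\cdots R^{e_0}_0(h)$ with $h\in M(T)$ and $e_0,\dots,e_{k-2}\leq n$.

\begin{prop}
$[T]=\Cg(X(T))$.
\end{prop}

\begin{proof}
A rotated square has a constant top row, and a square with constant columns is rotated to a constant square. It follows that, after the first $i$ rotations, every $(i)$-line on which some coordinate $j<i$ equals $0$ is constant. Taking $i=k-1$ gives $X(T)\subseteq Y(T)\subseteq[T]$.

Conversely, let $Y_i$ be the set of $(i)$-pivot lines of $T$-matrices with constant $(i)$-supporting lines, and let $h$ be such a matrix. By the same two observations, each $R_i^e(h)$ has constant $(i+1)$-supporting lines. The square of $h$ that contains $\one$ has $a=c$, so the $(i+1)$-pivot lines of the matrices $R^e_i(h)$ are
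\[
\langle m_e(b,a,a,d),\,m_e(b,b,d,d)\rangle\qquad(e\leq n).
\]
Day's identities link these pairs into a chain from $b$ to $d$. A congruence that contains them therefore contains the $(i)$-pivot line $\langle b,d\rangle$ of $h$. Applying this for $i=0,\dots,k-2$ in turn shows that $Y_0\subseteq\Cg(X(T))$. Finally, $Y_0$ generates $[T]$ by Theorem \ref{thm:sym}, applied with $\theta_0$ moved to the last place.
\end{proof}

\end{document}
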